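\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Shattering and non-uniqueness in fragmentation equations with growth or decay and coagulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we determine when coagulation prevents shattering in continuous fragmentation equations with breakup rate $x^\alpha$, $\alpha<0$, with or without linear growth or decay. For a class of coagulation kernels of homogeneity $\lambda<1$, which contains the constant and the Brownian kernel, there are two explicit thresholds $\alpha_2<\alpha_1=(\lambda-1)/2$. No solution shatters if $\alpha>\alpha_1$, every solution does if $\alpha\le\alpha_2$, and in between shattering and non-shattering solutions issue from the same initial state.
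\end{abstract}

\section{Introduction}\label{sec1}

Clusters suspended in a fluid break up, merge on collision and exchange matter with their surroundings. If a cluster is characterised by its mass $x>0$, the density $u(x,t)$ of clusters is modelled by
\begin{equation}\label{eq}
\begin{split}
u_t\pm k(xu)_x={}&-ax^\alpha u(x,t)+\int_x^\infty ay^\alpha b(x,y)u(y,t)\,dy\\
&+\frac12\int_0^xK(x-y,y)u(x-y,t)u(y,t)\,dy-u(x,t)\int_0^\infty K(x,y)u(y,t)\,dy,
\end{split}
\end{equation}
with $u(x,0)=u_0(x)$, see \cite{BLL}. Here $k\ge0$ is the rate of growth ($+$) or decay ($-$), $ax^\alpha$ with $a>0$ is the fragmentation rate, $b$ is the distribution of daughter particles and $K$ is the coagulation kernel. Fragmentation and coagulation only rearrange matter, so formally
\begin{equation}\label{law}
\int_0^\infty xu(x,t)\,dx=e^{\pm kt}\int_0^\infty xu_0(x)\,dx.
\end{equation}

This law can fail at both ends of the size range. If $\alpha<0$, then small particles break up faster than large ones, and a part of the mass may reach size zero in finite time. This is the shattering transition of Filippov \cite{Fil} and McGrady and Ziff \cite{McZi}. For $K=0$ it is well understood, see \cite{ECH,Haas,BLL}. In particular, the explicit solutions of Banasiak, Poka and Shindin \cite{BPS} show that linear growth or decay does not move the threshold: shattering occurs precisely when $\alpha<0$. At the other end, strong coagulation sends mass to infinite size, which is known as gelation. The exponent at which fragmentation prevents gelation was identified in \cite{ViZi,EMP,ELMP}, and the borderline case has been studied in \cite{Lau,Van}.

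Much less is known about the opposite question, whether coagulation prevents shattering. The overview in \cite{Lau} records shattering only in the absence of coagulation. Recently Krapivsky \cite{Kra} examined the constant kernel with power-law splitting, found the model well defined for $\alpha\ge0$, and pointed to the possibility of instantaneous shattering. The closest rigorous work known to us is that of Fournier and Giet \cite{FG}. They use a probabilistic construction in which matter of size zero stays in the system and may coagulate again, and they study the visits of a tagged particle to that size. Our mass-conserving solutions are of a similar nature, and for kernels that are continuous and positive at the origin their construction overlaps with \cite{FG}. To our knowledge, the exact range of $\alpha$ in which shattering is impossible, possible or unavoidable has not been determined for any non-zero kernel of the type considered here.

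We determine these three ranges in Theorem \ref{main}. The answer can be guessed from a balance of fluxes. Let $K$ be homogeneous of degree $\lambda<1$, and let $m$ be the mass of the particles with sizes comparable to $x$. Fragmentation carries mass downwards across $x$ at a rate of order $x^\alpha m$, and coagulation carries it upwards at a rate of order $x^{\lambda-1}m^2$. Whatever $m$ is, the net downward flux is at most of order $x^{2\alpha+1-\lambda}$. Hence nothing can reach the origin if $\alpha>(\lambda-1)/2$, however weak the coagulation is. For smaller $\alpha$ there are two regimes. In the dilute one, $m\sim x^{-\alpha}$, a constant flux leaves the system. In the dense one, $m\sim x^{\alpha+1-\lambda}$, the two fluxes cancel. The second threshold is the value of $\alpha$ at which the dense regime ceases to be integrable.

Between the thresholds both regimes occur, so the initial value problem has many solutions. This is unrelated to the multiple solutions of the linear equation \cite{AiBa,BPS}, which exist for $\alpha>0$ and receive mass from infinity. Here no solution gains mass, and both types of solutions are limits of natural regularisations of \eqref{eq}.

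\section{Preliminaries}\label{sec2}

\subsection{The coefficients}

Throughout the paper $\alpha<0$ and $b(x,y)=y^{-1}B(x/y)$. We put $\beta(dz)=zB(z)\,dz$ and assume that
\begin{equation}\label{B}
\beta\text{ is a probability measure on }(0,1),\qquad \int_0^1z^{-\theta}\beta(dz)<\infty\quad\text{for some }\theta>0.
\end{equation}
This covers the power laws $B(z)=(\nu+2)z^\nu$ for all $\nu>-2$. The kernel $K$ is symmetric, of class $C^1$ and homogeneous of degree $\lambda=p+q$. For some $K_0>0$,
\begin{equation}\label{K}
K_0^{-1}x^py^q\le K(x,y)\le K_0x^py^q\quad\text{if }x\le y,\qquad |x\partial_xK|\le K_0K,
\end{equation}
where
\begin{equation}\label{pq}
p\le q,\qquad p+q<1,\qquad q-p<1.
\end{equation}
The last inequality is the locality condition known from the theory of constant flux solutions \cite{FLNV}. We define
\[
\alpha_1=\frac{\lambda-1}{2},\qquad \alpha_2=\max\{\lambda,q\}-1.
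\]
By \eqref{pq}, $\alpha_2<\alpha_1<0$. The standard examples, with $0<\lambda<1$ in the last two rows, are
\[
\begin{array}{l|c|c|c}
K(x,y)&(p,q)&\alpha_1&\alpha_2\\ \hline
\text{constant}&(0,0)&-1/2&-1\\
(x^{1/3}+y^{1/3})(x^{-1/3}+y^{-1/3})&(-1/3,1/3)&-1/2&-2/3\\
x^\lambda+y^\lambda&(0,\lambda)&(\lambda-1)/2&\lambda-1\\
(xy)^{\lambda/2}&(\lambda/2,\lambda/2)&(\lambda-1)/2&\lambda-1
\end{array}
\]
In the proofs we use the nonnegative exponents
\[
\sigma=-\alpha,\qquad \rho=\max\{-p,0\},\qquad \sigma_1=-\alpha_1,\qquad \sigma_2=-\alpha_2=1-\lambda-\rho.
\]
Note that $\rho<\sigma_1<\sigma_2$.

\subsection{Growth or decay}

As in \cite{BPS}, we remove the transport term by passing to characteristic coordinates. The function $v(x,t)=e^{\pm kt}u(xe^{\pm kt},t)$ solves \eqref{eq} with $k=0$ and with $K$ and $a$ replaced by
\[
K_t=e^{\pm\lambda kt}K,\qquad a_t=ae^{\pm\alpha kt}.
\]
We work with the mass distribution $\mu_t(dx)=xv(x,t)\,dx$, which we allow to be a measure on $\mathbb R_+=(0,\infty)$. With $M(t)=\mu_t(\mathbb R_+)$, the law \eqref{law} becomes $M(t)=M(0)$.

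On a bounded interval $[0,T]$ the time-dependent factors lie between two positive constants, and nothing else about them will be used. The letters $C$ and $c$ denote positive constants that may depend on $T$ and on the coefficients.

\subsection{Solutions}

We write $\la h,\mu\ra=\int h\,d\mu$ and
\begin{align*}
\mc C(h,\mu)&=\iint\frac{K_t(x,y)}{y}\,[h(x+y)-h(x)]\,\mu(dx)\mu(dy),\\
\mc Fh(x)&=a_tx^{-\sigma}\int_0^1[h(zx)-h(x)]\,\beta(dz).
\end{align*}
Splitting the first integral along the diagonal and using \eqref{K}, we get
\begin{equation}\label{C}
|\mc C(h,\mu)|\le C\iint_{x\le y}x^py^{q-1}\Bigl(|h(x+y)-h(x)|+\sup_{y\le y'\le2y}y'|h'(y')|\Bigr)\mu(dx)\mu(dy).
\end{equation}
The integration in $x$ produces the function $V(y)=\int_{(0,y]}x^p\mu(dx)$, which satisfies
\begin{equation}\label{V}
y^{q-1}V(y)\le y^{-\sigma_2}\int_{(0,y]}x^{-\rho}\mu(dx),\qquad y>0.
\end{equation}

An \emph{initial state} is a non-zero nonnegative measure $\mu_0$ with $\la1+x^{-\rho},\mu_0\ra<\infty$. A \emph{solution} on $[0,T]$ is a vaguely continuous family of nonnegative measures $\mu_t$ such that $M(t)\le M(0)$, $\sup_t\la x^{-\rho},\mu_t\ra<\infty$ and
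\begin{equation}\label{weak}
\la h,\mu_t\ra=\la h,\mu_0\ra+\int_0^t\bigl[\mc C(h,\mu_{t'})+\la\mc Fh,\mu_{t'}\ra\bigr]dt',\qquad h\in C_c^1(\mathbb R_+).
\end{equation}
It is \emph{global} if it is a solution on every $[0,T]$. It \emph{shatters} if $M(t)<M(0)$ for some $t$, and is \emph{mass-conserving} otherwise.

The weight $x^{-\rho}$ is what is needed for the coagulation integral to converge, and the condition $M(t)\le M(0)$ excludes an inflow from size zero. Neither the number of particles nor the total fragmentation rate is assumed to be finite.

By \eqref{C}, \eqref{V} and dominated convergence, \eqref{weak} extends to all bounded Lipschitz functions $h$ that vanish near $0$ and have $xh'$ bounded. In particular, no mass is lost at infinity. If such an $h$ is nondecreasing, then $\mc C(h,\mu)\ge0$ and $\mc Fh\ge-C_hh$. Hence $M(t)>0$ for all $t$.

\begin{theorem}\label{main}
Assume \eqref{B}--\eqref{pq}, let $k\ge0$, and let $\mu_0$ be an initial state.
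\begin{enumerate}
\item[(i)] If $\alpha_1<\alpha<0$, then a global solution exists and every solution is mass-conserving.
\item[(ii)] If $\alpha_2<\alpha\le\alpha_1$, then a global mass-conserving solution exists. There is also a continuum of global solutions with $M(t)<M(0)$ for all $t>0$, provided that either $p\ge0$, or $\alpha<\alpha_1$ and $\mu_0=xu_0\,dx$ with
\begin{equation}\label{data}
\sup_{x>0}x^{2+\alpha}u_0(x)<\infty.
\end{equation}
\item[(iii)] If $\alpha\le\alpha_2$, then no solution has constant mass on any time interval. Thus every solution shatters instantaneously. Solutions exist, at least locally in time, whenever \eqref{data} holds.
\end{enumerate}
Moreover, if $\alpha=\alpha_1$, then every solution satisfies $M(t')-M(t)\le J(t-t')$ for $0\le t'<t\le T$, where $J$ depends only on $T$ and on the coefficients.
\end{theorem}

For $p\ge0$, which includes the constant, sum and product kernels, the classification covers all initial states and both endpoints. Condition \eqref{data} holds for every bounded $u_0$ with compact support in $\mathbb R_+$.

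\paragraph{Example.} Both thresholds can be seen in explicit solutions. Let $k=0$, $a=1$, $K=2$, $B=2$, $0<\sigma<1$ and $u(x)=Ax^{-1-\sigma}$. The downward and upward mass fluxes across the size $x$ are, respectively,
\[
\frac{A}{1+2\sigma}\,x^{1-2\sigma}\qquad\text{and}\qquad\frac{2A^2\,\Gamma(1-\sigma)^2}{\sigma\,\Gamma(2-2\sigma)}\,x^{1-2\sigma}.
\]
They cancel for one value of $A>0$. This gives a stationary state, whose mass near the origin is finite because $\sigma<1=\sigma_2$. For $\sigma=\frac12=\sigma_1$ every $A$ gives a stationary state, and the net downward flux $A/2-4\pi A^2$ never exceeds $1/(64\pi)$. These states have infinite total mass and are not used below.

\section{Truncated equations}\label{sec3}

Let $0<\ve<1$, and let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We confine the particles to $[\ve,\infty)$ and start from the restriction of $\mu_0$ to this set. We replace $K_t$ by $K_t^\ve(x,y)=\chi(\ve x)\chi(\ve y)K_t(x,y)$ and denote the resulting form by $\mc C^\ve$. Fragments smaller than $\ve$ can be treated in two ways.

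\paragraph{Reflecting truncation.} Their mass is returned to the system at the minimal size:
\[
\mc F^\ve h(x)=a_tx^{-\sigma}\int_0^1[h(\max\{zx,\ve\})-h(x)]\,\beta(dz).
\]

\paragraph{Absorbing truncation.} They are removed:
\[
\mc F^\ve h(x)=a_tx^{-\sigma}\int_0^1[h(zx)\mathbf 1_{\{zx\ge\ve\}}-h(x)]\,\beta(dz).
\]

In both cases all rates are bounded, so \eqref{weak} becomes an ordinary differential equation in the space of finite measures. It preserves positivity and does not increase the mass. Hence it has a unique global solution $\mu^\ve$, and any bounded function may be used as a test function. The mass $M^\ve$ is constant in the reflecting case and nonincreasing in the absorbing case. Estimate \eqref{C} also holds for $\mc C^\ve$.

The following compactness statement is proved in Appendix \ref{appA}.

\begin{lemma}\label{compact}
Assume that, for one of the truncations,
\begin{equation}\label{tight}
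\lim_{\delta\to0}\ \sup_{\ve,\ t\le T}\ \int_{(0,\delta]}x^{-\rho}\mu_t^\ve(dx)=0.
\end{equation}
Then there are a sequence $\ve\to0$ and a solution $\mu$ on $[0,T]$ such that $(1+x^{-\rho})\mu_t^\ve\to(1+x^{-\rho})\mu_t$ narrowly for every $t\le T$. In particular, $M^\ve(t)\to M(t)$.
\end{lemma}

The next lemma shows that the density of small particles cannot exceed that of the dense regime. Its constants also depend on $\mu_0$, but not on $\ve$.

\begin{lemma}\label{dense}
Let $\sigma<\sigma_2$, $\bar\sigma=\max\{\sigma,\sigma_1\}$ and $s=1-\lambda-\bar\sigma$, so that $\rho<s\le\bar\sigma$. For both truncations, all $\delta>0$ and $0<t\le T$,
\begin{align}
\mu^\ve_t((0,\delta])&\le C\mu_0((0,2\delta])+C\delta^{(s+\rho)/2},\label{d1}\\
\mu^\ve_t((0,\delta])&\le C\delta^s/t.\label{d2}
\end{align}
In particular, \eqref{tight} holds.
\end{lemma}

\begin{proof}
(a) Both bounds are trivial for $\delta\ge\frac12$. For $\delta\le1$ let
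\[
\psi(x)=\bigl(1-(x/\delta)^{\bar\sigma}\bigr)_+,\qquad Y(t)=\la\psi,\mu^\ve_t\ra,
\]
so that $\mu^\ve_t((0,\delta/2])\le CY(t)$. Put $I_j=(2^{-j-1}\delta,2^{-j}\delta]$ and $Y_j=\int_{I_j}\psi\,d\mu^\ve_t$ for $j\ge0$. If $x,y\in I_j$, then $x+y\ge\frac32x$, and therefore
\[
\psi(x)-\psi(x+y)\ge c\,2^{-j\bar\sigma}\psi(x)\ge c\,2^{-j\bar\sigma}\psi(x)\psi(y).
\]
Since $\psi$ is nonincreasing, we may discard all other pairs $(x,y)$. As $s>0$, the Cauchy--Schwarz inequality gives
\[
-\mc C^\ve(\psi,\mu^\ve_t)\ge c\,\delta^{\lambda-1}\sum_{j\ge0}2^{js}Y_j^2\ge c\,\delta^{\lambda-1}Y^2.
\]
Next, $\mc F^\ve\psi\le\mc F\psi$ for both truncations. For $x\le\delta$ we have $\psi(zx)-\psi(x)\le(x/\delta)^{\bar\sigma}$. For $x>\delta$ we use $\beta((0,\delta/x))\le C(\delta/x)^\theta$. Since $x^{-\sigma}\le x^{-\bar\sigma}$ on $(0,1]$,
\[
\mc F\psi(x)\le C\delta^{-\bar\sigma}\min\{1,(\delta/x)^{\bar\sigma+\theta}\}+C.
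\]
Let $0\le n\le s$. At any time at which $\mu^\ve_t((0,y])\le Ry^n$ for all $y>0$, a dyadic summation now yields
\begin{equation}\label{ric}
Y'\le-c\,\delta^{\lambda-1}Y^2+C(1+R)\delta^{n-\bar\sigma}.
\end{equation}

(b) Take $n=\rho$ and $R=\sup_{t\le T,\,y>0}y^{-\rho}\mu_t^\ve((0,y])$, which is finite because $\mu^\ve_t$ is carried by $[\ve,\infty)$. By \eqref{ric},
\[
Y(t)\le\mu_0((0,\delta])+C(1+R)^{1/2}\delta^{(s+\rho)/2}.
\]
We have $\mu_0((0,\delta])\le C\delta^\rho$ and $s>\rho$, so $R\le C+C(1+R)^{1/2}$. Thus $R\le C$, and \eqref{d1} follows. Summing \eqref{d1} over dyadic intervals, or directly if $\rho=0$, we obtain
\[
\int_{(0,\delta]}x^{-\rho}\mu^\ve_t(dx)\le C\int_{(0,2\delta]}x^{-\rho}\mu_0(dx)+C\delta^{(s-\rho)/2},
\]
which gives \eqref{tight}.

(c) Let $S=\sup_{t\le T,\,y>0}t\,y^{-s}\mu^\ve_t((0,y])<\infty$. On $[t/2,t]$ inequality \eqref{ric} holds with $n=s$ and $R=2S/t$. Comparison with the Riccati equation gives
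\[
Y(t)\le C\delta^{1-\lambda}/t+C(1+S/t)^{1/2}\delta^s.
\]
Hence $S\le C+CS^{1/2}$, which proves \eqref{d2}.
\end{proof}

\section{Solutions without shattering}\label{sec4}

\subsection{Existence}

Lemmas \ref{compact} and \ref{dense}, with a diagonal argument in $T$, have the following consequence.

\begin{proposition}\label{exist}
Let $\sigma<\sigma_2$. Each truncation converges, along a sequence $\ve\to0$, to a global solution. Every limit of the reflecting truncation is mass-conserving. Every limit of the absorbing truncation has nonincreasing mass.
\end{proposition}

\subsection{The flux to the origin}

The next result concerns arbitrary solutions. Bounding the coagulation flux from below by the square of the mass at one scale is the idea behind the gelation estimates of \cite{EMP}. Here we apply it at small sizes.

\begin{proposition}\label{noloss}
Let $\mu$ be a solution on $[0,T]$ and $0\le t'<t\le T$. If $\sigma<\sigma_1$, then $M(t)\ge M(t')$. If $\sigma=\sigma_1$, then $M(t)\ge M(t')-J(t-t')$, with $J$ independent of $\mu$.
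\end{proposition}

\begin{proof}
Let $h_\ve(x)=(1-(\ve/x)^\theta)_+$. By \eqref{B},
\[
\mc Fh_\ve(x)\ge-Cx^{-\sigma}(\ve/x)^\theta\mathbf 1_{\{x>\ve\}}.
\]
Put $x_j=2^j\ve$ and $m_j=\mu_t((x_j,2x_j])$ for $j\ge0$. The function $h_\ve$ is nondecreasing, and $h_\ve(x+y)-h_\ve(x)\ge c\,2^{-j\theta}$ for $x,y\in(x_j,2x_j]$. Therefore, for almost every $t$,
\[
\frac{d}{dt}\la h_\ve,\mu_t\ra\ge\sum_{j\ge0}2^{-j\theta}\bigl(c\,x_j^{\lambda-1}m_j^2-Cx_j^{-\sigma}m_j\bigr).
\]
Minimising in $m_j$, we see that the bracket is at least $-Cx_j^{2(\sigma_1-\sigma)}$.

If $\sigma=\sigma_1$, the sum is thus bounded below by a constant $-J$. If $\sigma<\sigma_1$, we also note that the bracket is at least $-CM(0)$ when $x_j\ge1$. The sum is then bounded below by
\[
-C(1+M(0))\sum_{j\ge0}2^{-j\theta}\min\{2^j\ve,1\}^{2(\sigma_1-\sigma)},
\]
which tends to $0$ with $\ve$. In both cases we integrate over $[t',t]$ and use $h_\ve\uparrow1$.
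\end{proof}

\section{Shattering solutions}\label{sec5}

\subsection{A criterion}

We first show that a solution which is dilute at small sizes cannot keep its mass. We write $V_t$ for the function $V$ associated with $\mu_t$.

\begin{lemma}\label{crit}
Let $\sigma>\rho$. There is $\gamma_0>0$, depending only on $T$ and on the coefficients, with the following property. If a solution on $[0,T]$ satisfies
\begin{equation}\label{dilute}
y^{q-1}V_t(y)\le\gamma_0\,y^{-\sigma},\qquad 0<y\le y_0,\quad t_1\le t\le t_2,
\end{equation}
for some $0<y_0\le1$ and $t_1<t_2$, then $M$ is not constant on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Fix $0<\eta<\min\{1,\sigma-\rho\}$. We denote by $C_0$ constants that may also depend on $y_0$ and on the solution. By \eqref{V} and \eqref{dilute},
\begin{equation}\label{dil2}
y^{q-1}V_t(y)\le\gamma_0\,y^{-\sigma}+C_0,\qquad y>0.
\end{equation}

(a) We begin by enlarging the class of test functions. Let $h$ be bounded and locally Lipschitz, with $xh'$ bounded and $|h|+x|h'|\le\mathrm{const}\cdot x^n$ for some $n>0$. Suppose that
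\begin{equation}\label{occ}
\int_{t_1}^{t_2}\int_{(0,1]}x^{n-\sigma}\mu_t(dx)\,dt<\infty.
\end{equation}
Cutting $h$ off near $0$ and using \eqref{C}, \eqref{dil2} and dominated convergence, we see that \eqref{weak} holds for $h$ between any two times in $[t_1,t_2]$.

Condition \eqref{occ} is trivial for $n=\sigma$. Hence we may use
\[
h(x)=\min\{x,1\}^\eta\min\{x/\ve,1\}^\sigma,\qquad 0<\ve<1.
\]
This function is nondecreasing and satisfies $h(zx)\le z^\eta h(x)$ for $x\le1$. Moreover, $h(y')+y'h'(y')\le Ch(y)$ for $y'\le2y$. Therefore, uniformly in $\ve$,
\[
\la\mc Fh,\mu_t\ra\le-c\int_{(0,1]}x^{-\sigma}h\,d\mu_t,\qquad
\mc C(h,\mu_t)\le C\gamma_0\int_{(0,1]}x^{-\sigma}h\,d\mu_t+C_0.
\]
If $C\gamma_0\le c/2$, then integrating in time and letting $\ve\to0$ proves \eqref{occ} for $n=\eta$.

(b) Suppose that $M$ is constant on $[t_1,t_2]$. For $\delta>0$ let
\[
\xi=x/\delta,\qquad\psi(x)=e^{-\xi^\eta},\qquad Y(t)=\la\psi,\mu_t\ra.
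\]
By (a), $1-\psi$ is an admissible test function. Since the mass is constant, $Y'=\mc C(\psi,\mu_t)+\la\mc F\psi,\mu_t\ra$. By Jensen's inequality,
\[
\mc F\psi\ge cE,\qquad E(x):=x^{-\sigma}\bigl(e^{c_1\xi^\eta}-1\bigr)\psi(x),\qquad c_1=\int_0^1(1-z^\eta)\,\beta(dz)>0.
\]
For each fixed $n\ge\eta$ we have
\begin{equation}\label{E}
x^{-\sigma}\xi^n\psi\le CE.
\end{equation}
We shall use this with $n=\eta$, $\sigma$, $\sigma+\eta$ and $\sigma+p$.

For $h=\psi$, the bracket in \eqref{C} is at most
\[
\psi(x)\min\{1,(y/\delta)^\eta\}+C(y/\delta)^\eta\psi(y).
\]
In the second term we integrate first in $x$. By \eqref{dil2} and \eqref{E}, its contribution is at most
\[
C\la(\gamma_0x^{-\sigma}+C_0)\xi^\eta\psi,\mu_t\ra\le(C\gamma_0+C_0\delta^\sigma)\la E,\mu_t\ra.
\]
In the first term we integrate first in $y$. By \eqref{dilute}, $\mu_t((y/2,y])\le C\gamma_0y^{1-\lambda-\sigma}$ for $y\le y_0$. As $\eta<\sigma+p$, a dyadic summation gives
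\[
\int_{[x,\infty)}y^{q-1}\min\{1,(y/\delta)^\eta\}\,\mu_t(dy)\le C\gamma_0\delta^{-\eta}x^{\eta-\sigma-p}+C_0.
\]
Thus the contribution of the first term is at most
\[
\la(C\gamma_0x^{-\sigma}\xi^\eta+C_0x^p)\psi,\mu_t\ra\le(C\gamma_0+C_0\delta^{\sigma+p})\la E,\mu_t\ra.
\]
We now fix $\gamma_0$ sufficiently small. For all small $\delta$ it follows that
\[
Y'\ge c\la E,\mu_t\ra\ge c\,\delta^{-\sigma}Y.
\]
Choose $R$ with $\mu_{t_1}((0,R])>0$. Then
\[
M(0)\ge Y(t_2)\ge\mu_{t_1}((0,R])\exp\bigl\{c\,\delta^{-\sigma}(t_2-t_1)-(R/\delta)^\eta\bigr\}.
\]
Since $\eta<\sigma$, the right-hand side tends to infinity as $\delta\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{must}
If $\sigma\ge\sigma_2$, then no solution has constant mass on any time interval.
\end{proposition}

\begin{proof}
Let $I$ be a compact interval of positive length. The sets
\[
\Bigl\{t\in I:\ \int_{(0,1/n)}x^{-\rho}\mu_t(dx)\le\gamma_0\Bigr\},\qquad n\in\mathbb N,
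\]
are closed, by vague continuity, and they cover $I$. By Baire's theorem, one of them contains an interval $[t_1,t_2]$ with $t_1<t_2$. Since $\sigma\ge\sigma_2$, \eqref{V} yields \eqref{dilute} with $y_0=1/(2n)$, and Lemma \ref{crit} applies.
\end{proof}

\subsection{The case $\sigma>\sigma_1$ with dilute initial states}

Here we show that the absorbing truncation stays in the dilute regime for some time.

\begin{proposition}\label{barrier}
Let $\sigma>\sigma_1$ and assume \eqref{data}. There are $T_0>0$ and a solution on $[0,T_0]$, obtained as a limit of the absorbing truncation, whose mass is strictly decreasing.
\end{proposition}

\begin{proof}
Fix $0<\eta<2(\sigma-\sigma_1)$ and let
\[
\omega(x)=x^{\sigma-2}\vartheta(x),\qquad\vartheta(x)=1+\frac{1}{1+x^\eta}.
\]
By \eqref{data}, $u_0\le\Lambda\omega$ for some $\Lambda$. The truncated equation is also an ordinary differential equation in the space of functions on $[\ve,\infty)$ with the norm $\|xv\|_{L^1}+\|v/\omega\|_{L^\infty}$. Thus $\mu^\ve_t=xv\,dx$, where $v_t=\mc L_tv$ and
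\begin{align*}
\mc L_tg(x)={}&\int_0^{x/2}K^\ve_t(x-y,y)g(x-y)v(y,t)\,dy-g(x)\int_0^\infty K_t^\ve(x,y)v(y,t)\,dy\\
&+a_t\int_0^1(x/z)^{-\sigma}g(x/z)z^{-2}\beta(dz)-a_tx^{-\sigma}g(x),\qquad x\ge\ve,
\end{align*}
with $v=0$ on $(0,\ve)$. The operator $\mc L_t$ is bounded in the norm $\|g/\omega\|_{L^\infty}$, with a bound that depends only on $\ve$, $T$ and $M(0)$. It becomes positive after adding a multiple of the identity. Hence $v$ does not leave this space, and the comparison principle holds for $g_t=\mc L_tg$.

For $g=\omega$, the fragmentation terms equal
\[
a_tx^{-2}\int_0^1[\vartheta(x/z)-\vartheta(x)]\,\beta(dz)\le-c\,x^{\eta-\sigma}\omega(x)\mathbf 1_{\{x\le1\}}.
\]
By \eqref{K}, $|\partial_x(K^\ve_t\omega)|\le Cy^px^{q-1}\omega(x)$ for $y\le x$. Therefore the coagulation terms are at most
\[
\int_0^{x/2}\bigl[K_t^\ve(x-y,y)\omega(x-y)-K_t^\ve(x,y)\omega(x)\bigr]v(y,t)\,dy\le Cx^{q-1}V^\ve_t(x)\,\omega(x),
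\]
where $V^\ve_t$ is associated with $\mu^\ve_t$.

Let $t\le1$. As long as $v\le2\Lambda\omega$, the inequality $\sigma>\rho$ gives
\begin{equation}\label{low}
x^{q-1}V^\ve_t(x)\le C\Lambda\,x^{2(\sigma-\sigma_1)-\sigma},\qquad x\le1.
\end{equation}
For $x\ge1$ the left-hand side is at most $C(\Lambda+M(0))$, by \eqref{V}. By the choice of $\eta$, fragmentation dominates for small $x$. Hence $\mc L_t\omega\le C_\Lambda\omega$, with $C_\Lambda>0$ independent of $\ve$, and so $v\le\Lambda e^{C_\Lambda t}\omega$. By continuity, $v\le2\Lambda\omega$ up to the time $T_0=\min\{1,C_\Lambda^{-1}\ln2\}$.

This bound implies \eqref{tight}. Lemma \ref{compact} then gives a solution on $[0,T_0]$ with nonincreasing mass. It inherits the bound on the density and hence \eqref{low}, so it satisfies \eqref{dilute} for small $y_0$. By Lemma \ref{crit}, its mass is not constant on any subinterval.
\end{proof}

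\subsection{The case $\sigma_1\le\sigma<\sigma_2$ and $p\ge0$}

A general initial state need not be dilute, and for $\sigma=\sigma_1$ the above barrier is not available. We therefore argue differently. We choose a time $t_0$ before which little mass is removed on every time scale, and follow the mass down to ever smaller sizes as $t\uparrow t_0$. Coagulation can interfere only when there is already more mass at those sizes than the argument needs.

\begin{proposition}\label{cone}
Let $p\ge0$ and $\sigma_1\le\sigma<\sigma_2$. For every initial state, every limit of the absorbing truncation has strictly decreasing mass on $[0,\infty)$.
\end{proposition}

\begin{proof}
Here $0\le\lambda<1$, $K\le C(x^\lambda+y^\lambda)$, $\sigma<1$ and $s=1-\lambda-\sigma\in(0,\sigma]$. Suppose that the limit has constant mass on $[t_1,t_2]$, where $0<t_1<t_2=T$. Let $L=-(M^\ve)'$ be the rate at which the truncation removes mass.

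(a) For $t_1\le t<t_0\le t_2$ and a constant $\gamma>0$ to be chosen, put
\[
\tau=t_0-t,\qquad\delta=(\gamma\tau)^{1/\sigma},\qquad\xi=x/\delta,\qquad\psi=e^{-\xi},\qquad Y(t)=\la\psi,\mu^\ve_t\ra.
\]
We have $\partial_t\psi=-\gamma\sigma^{-1}\delta^{-\sigma}\xi\psi$. Since $\sigma<1$, there is $c_0>0$ such that
\[
\mc F\psi=a_tx^{-\sigma}\psi\int_0^1\bigl(e^{(1-z)\xi}-1\bigr)\beta(dz)\ge c_0\,\delta^{-\sigma}\xi^{-\sigma}(\xi+\xi^2)\psi\ge c_0\,\delta^{-\sigma}\xi\psi.
\]
We fix $\gamma=\min\{c_0\sigma/2,\,1/T\}$, so that $\delta\le1$. As $\psi\le1$, it follows that
\[
\la\partial_t\psi+\mc F^\ve\psi,\mu^\ve_t\ra\ge\tfrac12c_0\,\delta^{-\sigma}\la\xi\psi,\mu^\ve_t\ra-L.
\]
For the coagulation term we use $\psi(x)-\psi(x+y)=\psi(x)(1-e^{-y/\delta})$, together with
\[
\frac{1-e^{-y/\delta}}{y}\le\frac{2}{y+\delta},\qquad x^\lambda+y^\lambda\le2(1+\xi)(y+\delta)^\lambda.
\]
This gives
\[
-\mc C^\ve(\psi,\mu^\ve_t)\le C_1G\,\la(1+\xi)\psi,\mu_t^\ve\ra,\qquad G=\int(y+\delta)^{\lambda-1}\mu^\ve_t(dy).
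\]
Split $G$ at $y=N\delta$ and apply \eqref{d2} to the upper part. We get
\[
\delta^\sigma G\le e^N\delta^{-s}Y+CN^{-\sigma}/t_1.
\]
Choose first $N$ large and then $m>0$ small, so that $C_1\delta^\sigma G\le\gamma/2\le c_0/2$ whenever $Y\le m\delta^s$. Since $\delta^s\ge\delta^\sigma=\gamma\tau$, we have shown that
\begin{equation}\label{key}
Y\le m\gamma\tau\quad\Longrightarrow\quad Y'\ge-\frac{Y}{2\tau}-L.
\end{equation}
The constants $\gamma$ and $m$ do not depend on $\ve$ or $t_0$.

(b) Let $\Delta=t_2-t_1$. Since $\mu^\ve_{t_1}\to\mu_{t_1}\ne0$, there is $Y_0>0$ such that $Y(t_1)\ge Y_0$ for all $t_0\ge t_1+\Delta/2$ and all small $\ve$ in the sequence. Put
\[
\ell=\min\{m\gamma/2,\ Y_0/(2\Delta)\}.
\]
As in the rising sun lemma, we choose $t_0$ to maximise $M^\ve(t)+\ell t/2$ on $[t_1,t_2]$. Then
\begin{equation}\label{sun}
0\le M^\ve(t)-M^\ve(t_0)\le\ell\tau/2,\qquad t_1\le t\le t_0.
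\end{equation}
Also $\ell(t_2-t_0)/2\le M^\ve(t_1)-M^\ve(t_2)$, and the right-hand side tends to $0$ by our assumption. We fix $\ve$ so small that $t_0\ge t_1+\Delta/2$ and $Y(t_1)\ge Y_0$.

(c) Consider the $C^1$ function
\[
Z(t)=Y(t)-M^\ve(t)+M^\ve(t_0)-\ell\tau,\qquad t_1\le t<t_0.
\]
By \eqref{sun}, $Z(t_1)\ge Y_0-\frac32\ell\Delta>0$. At a first zero of $Z$ we would have $Y\le\frac32\ell\tau\le m\gamma\tau$. Then \eqref{key} would give
\[
Z'=Y'+L+\ell\ge\ell/4>0,
\]
which is impossible. Hence $Y(t)\ge\ell\tau$ for all $t\in[t_1,t_0)$. On the other hand, $\mu^\ve_t$ is carried by $[\ve,\infty)$, so $Y(t)\le M(0)e^{-\ve/\delta}=o(\tau)$ as $\tau\to0$. This contradiction shows that the nonincreasing function $M$ is not constant on any interval.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) and the bound for $\alpha=\alpha_1$ follow from Propositions \ref{exist} and \ref{noloss}. Part (iii) follows from Propositions \ref{must} and \ref{barrier}.

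In (ii), the mass-conserving solution is given by Proposition \ref{exist}. Under the additional assumptions, Proposition \ref{cone} or Proposition \ref{barrier} gives a solution $\mu$ with strictly decreasing mass on some interval $[0,T_0]$. For each $t_*\in(0,T_0)$, the measure $\mu_{t_*}$ is an initial state. We follow $\mu$ up to $t_*$ and continue with a mass-conserving solution, applying Proposition \ref{exist} with the initial time $t_*$. The resulting global solutions have different final masses $M(t_*)$, so they are all distinct.
\end{proof}

\paragraph{Remark.} The condition $q-p<1$ is responsible for the window in (ii). Suppose instead that $q-p\ge1$, with $q<1$ and $\lambda<1$. Then $\sigma_2\le\sigma_1\le\rho$, and Propositions \ref{must} and \ref{barrier} hold, with the same proofs, for $\alpha<p$. For $\alpha\ge p$ the total rate $\la x^\alpha,\mu_t\ra$ is bounded. The fragmentation term in the proof of Proposition \ref{noloss} then tends to zero by itself, so no solution shatters. Thus the two thresholds merge at $\alpha=p$, although we do not prove existence for $\alpha\ge p$ in this case. An example is the free molecular kernel $(x^{1/3}+y^{1/3})^2(x^{-1}+y^{-1})^{1/2}$, for which $p=-1/2$.

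\section{Conclusion}

We have shown that the classical criterion for shattering, $\alpha<0$, does not survive the addition of coagulation, however weak. It is replaced by two thresholds, which depend only on the exponents of the coagulation kernel. They do not depend on the daughter distribution, on the total mass, or on linear growth or decay. Between them, equation \eqref{eq} and the initial state do not determine whether dust is formed. The outcome is decided by the treatment of the smallest fragments: returning them to the system leads to a mass-conserving solution, while removing them leads to a shattering one, and the difference persists as the minimal size tends to zero.

Some points remain open. For kernels with $p<0$, such as the Brownian kernel, we have constructed the shattering solutions in (ii) only under \eqref{data}. We do not know whether they exist for these kernels at the single value $\alpha=\alpha_1$. We have also not addressed uniqueness in case (i), or the absolute continuity of the solutions given by Proposition \ref{exist}.

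\appendix

\section{Proof of Lemma \ref{compact}}\label{appA}

By \eqref{tight} and the bound on the mass, $\la1+x^{-\rho},\mu^\ve_t\ra$ is bounded uniformly in $\ve$ and $t\le T$. For $R\ge2$ let $h_R$ be the piecewise linear function that equals $0$ on $(0,R]$ and $1$ on $[2R,\infty)$. Then $\mc F^\ve h_R\le0$. By \eqref{C} and \eqref{V},
\[
\mc C^\ve(h_R,\mu_t^\ve)\le C\int_{[R/2,\infty)}y^{q-1}V^\ve_t(y)\,\mu^\ve_t(dy)\le CR^{-\sigma_2}.
\]
Hence
\[
\mu^\ve_t([2R,\infty))\le\mu_0([R,\infty))+CTR^{-\sigma_2}.
\]
Together with \eqref{tight}, this shows that the measures $(1+x^{-\rho})\mu^\ve_t$ are tight on $\mathbb R_+$.

Let $h\in C^1_c(\mathbb R_+)$. Once $\ve$ lies below the support of $h$, we have $\mc F^\ve h=\mc Fh$, and this function is bounded and continuous. The integrand of $\mc C(h,\cdot)$ is continuous and vanishes when both $x$ and $y$ are small. By the pointwise estimate behind \eqref{C}, it is bounded by $C_h(1+x^{-\rho})(1+y^{-\rho})$. Thus the functions $t\mapsto\la h,\mu^\ve_t\ra$ are uniformly Lipschitz.

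The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence $\ve\to0$ and a vaguely continuous family $\mu_t$ such that $\mu^\ve_t\to\mu_t$ vaguely for every $t$. By tightness, the convergence is narrow with the weight $1+x^{-\rho}$, and the same is true of the product measures. Since $K^\ve_t\le K_t$ and $K_t^\ve=K_t$ on $(0,1/\ve]^2$, the coagulation and fragmentation terms converge for every $t$. Dominated convergence in time yields \eqref{weak}. The bounds on $M(t)$ and $\la x^{-\rho},\mu_t\ra$ pass to the limit. \qed

\begin{thebibliography}{99}
\bibitem{AiBa} M. Aizenman and T. A. Bak, Convergence to equilibrium in a system of reacting polymers, \emph{Comm. Math. Phys.} 65 (1979), 203--230.
\bibitem{BLL} J. Banasiak, W. Lamb and Ph. Lauren\c cot, \emph{Analytic Methods for Coagulation-Fragmentation Models}, vols.\ I and II, CRC Press, 2019.
\bibitem{BPS} J. Banasiak, D. W. Poka and S. Shindin, Explicit solutions to some fragmentation equations with growth or decay, arXiv:2112.06665.
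\bibitem{ECH} B. F. Edwards, M. Cai and H. Han, Rate equation and scaling for fragmentation with mass loss, \emph{Phys. Rev. A} 41 (1990), 5755--5757.
\bibitem{ELMP} M. Escobedo, Ph. Lauren\c cot, S. Mischler and B. Perthame, Gelation and mass conservation in coagulation-fragmentation models, \emph{J. Differential Equations} 195 (2003), 143--174.
\bibitem{EMP} M. Escobedo, S. Mischler and B. Perthame, Gelation in coagulation and fragmentation models, \emph{Comm. Math. Phys.} 231 (2002), 157--188.
\bibitem{FLNV} M. A. Ferreira, J. Lukkarinen, A. Nota and J. J. L. Vel\'azquez, Stationary non-equilibrium solutions for coagulation systems, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 809--875.
\bibitem{Fil} A. F. Filippov, On the distribution of the sizes of particles which undergo splitting, \emph{Theory Probab. Appl.} 6 (1961), 275--294.
\bibitem{FG} N. Fournier and J.-S. Giet, On small particles in coagulation-fragmentation equations, \emph{J. Stat. Phys.} 111 (2003), 1299--1329.
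\bibitem{Haas} B. Haas, Loss of mass in deterministic and random fragmentations, \emph{Stochastic Process. Appl.} 106 (2003), 245--277.
\bibitem{Kra} P. L. Krapivsky, Aggregation-fragmentation processes with broken detailed balance, arXiv:2605.22383.
\bibitem{Lau} Ph. Lauren\c cot, Mass-conserving solutions to coagulation-fragmentation equations with balanced growth, arXiv:1901.08313.
\bibitem{McZi} E. D. McGrady and R. M. Ziff, ``Shattering'' transition in fragmentation, \emph{Phys. Rev. Lett.} 58 (1987), 892--895.
\bibitem{Van} T.-S. P. Van, A convexity-type invariant for the critical coagulation--fragmentation Hamilton--Jacobi equation, arXiv:2607.02293.
\bibitem{ViZi} R. D. Vigil and R. M. Ziff, On the stability of coagulation-fragmentation population balances, \emph{J. Colloid Interface Sci.} 133 (1989), 257--264.
\end{thebibliography}

\end{document}
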